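\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf Higgs and $W$ boson pairs in $e^-e^+$ collisions\\ as probes of noncommutativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the minimal noncommutative standard model, $e^+e^-\to ZH$ is expected to exclude noncommutative scales $\Lambda$ up to 1.2 TeV with 500 fb$^{-1}$ at $\sqrt s=1.5$ TeV. We improve this limit analytically for the same model, energy and luminosity, again with an ideal detector. A better statistic gives 1.4 TeV from $ZH$, and we prove that no test based on these events can reach 1.65 TeV. Higgs pair production reaches 2.6 TeV at tree level. In $W$ pair production we find simple first-order amplitudes whose interference with the standard model appears in the orientation of the decay planes. A statistic that needs no charge or flavor tagging then reaches 7.2 TeV for time-space noncommutativity. It reaches 5.4 TeV for space-space noncommutativity, to which $ZH$ is blind. With the rotation of the Earth included, the expected limit at a suitable site is at least 5.0 TeV for every orientation of $\theta^{\mu\nu}$.
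\end{abstract}

\section{Introduction}

Since the discovery of the Higgs boson \cite{higgs}, precise tests of the electroweak sector have been a central aim of the proposed linear colliders \cite{lc}. At TeV energies these machines would also test the structure of space-time. One possibility suggested by string theory \cite{SW} is that the coordinates do not commute:
\be
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu},\qquad \theta^{0i}=E^i,\qquad \theta^{ij}=\epsilon^{ijk}B^k .
\ee
The time-space and space-space parts define the scales $\Lambda_E=|\vec E|^{-1/2}$ and $\Lambda_B=|\vec B|^{-1/2}$. The second is of particular interest, because it is free of the unitarity problems of the first \cite{GM}.

Fields on such a space are multiplied with the Moyal product,
\be
e^{ipx}\star e^{iqx}=e^{-\frac i2 p\theta q}\,e^{i(p+q)x},\qquad p\theta q=p_\mu\theta^{\mu\nu}q_\nu .
\ee
The minimal noncommutative standard model (mNCSM) \cite{Calmet,Melic} keeps the particle content of the standard model (SM) by means of Seiberg-Witten maps. For the gauge field, with couplings and generators included in $V_\mu$, the map is
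\be\label{sw}
\hat V_\mu=V_\mu+\tfrac14\theta^{\alpha\beta}\{\partial_\alpha V_\mu+F_{\alpha\mu},V_\beta\}+O(\theta^2).
\ee
All terms after the first are at least quadratic in $V$.

Wang, Tian and Sheng \cite{Wang} obtained the amplitudes for $e^+e^-\to ZH$ and $HH$ in this model. Ghasemkhani et al.\ \cite{source} used the azimuthal distribution in $ZH$ to derive an expected limit of 1.2 TeV on $\Lambda_E$ at $\sqrt s=1.5$ TeV with 500 fb$^{-1}$, before systematic effects. This is the strongest projection from Higgs production known to us. The rotation of the Earth was included in \cite{SDK}. The studies of $HH$ \cite{Wang,DPM} considered scales up to about 1 TeV.

Other final states have been examined as well. For $Z\gamma$ at a 500 GeV collider, Ref.~\cite{AOR} finds $\Lambda_E\gtrsim2$ TeV and $\Lambda_B\gtrsim0.4$ TeV in the minimal model, and up to 5.9 and 0.9 TeV with nonminimal couplings. M\o ller scattering in noncommutative QED reaches 1.7 TeV at that energy \cite{HPR}. Recent work treats top pairs and $W/Z$+jet production \cite{recent}. Low-energy tests of Lorentz invariance \cite{Carroll} give far stronger bounds, but they need further assumptions and are not considered here.

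The closest earlier work on $W$ pairs is Refs.~\cite{CH,OS}. Conley and Hewett \cite{CH} found a first-order modulation in the production azimuth and quoted a reach of up to 10--20 TeV, in a study that includes nonminimal couplings and polarized beams. That figure exceeds ours, but Ohl and Speckner \cite{OS} showed that the $f\bar fW^+W^-$ vertex used there is incorrect. Our amplitude confirms the discrepancy. With the corrected vertex, Ref.~\cite{OS} studied the LHC using the polar decay angles. It integrated over the decay azimuths and found that, in the center-of-mass frame, $\vec B$ cancels in the helicity sum and appears only in suppressed helicity channels.

Our goal is to find how far the limit of \cite{source} can be raised at the same collider. The new ingredients are a ceiling on the sensitivity of $ZH$, closed forms for the first-order $W$ pair amplitudes, and a decay-plane statistic that is linear in both $\vec E$ and $\vec B$ with no mass suppression. The use of decay azimuths to recover the interference of different helicities is known from other diboson studies \cite{planes}. Our weights follow the method of optimal observables \cite{OO}.

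Section 2 derives the amplitudes and distributions. Section 3 constructs the test statistics and gives the limits, and Section 4 concludes.

\section{Noncommutative cross sections for production of $ZH$, $HH$ and $W^+W^-$}

We work at tree level with massless fermions. The action is \cite{Calmet,Melic}
\be
S=S_{\rm gauge}[V]+\int d^4x\,\Big[\sum_\psi\bar{\hat\psi}\star i\hat{\slashed D}\hat\psi
+(\hat D_\mu\hat\Phi)^\dagger\star\hat D^\mu\hat\Phi-\mathcal V_\star(\hat\Phi^\dagger\star\hat\Phi)\Big],
\ee
where $\hat D_\mu=\partial_\mu-i\hat V_\mu\star$ and $\mathcal V_\star$ is the Higgs potential. In the minimal model the electroweak part of $S_{\rm gauge}$ has no term linear in $\theta$ (Eq.~(24) of \cite{Melic}).

The maps $\psi\to\hat\psi$ and $\Phi\to\hat\Phi$ are invertible order by order. We may therefore use the hatted matter fields as variables without changing the $S$-matrix \cite{KOS}. To lowest order in the fields, a gauge transformation shifts $\hat\Phi$ as in the SM. We can thus impose $\hat\Phi=(0,v+h)^T/\sqrt2$ order by order. By cyclicity of the integral, the Higgs kinetic term becomes
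\be\label{LH}
\tfrac12(\partial h)^2+\tfrac i2\hat V^\mu_{22}\,(\partial_\mu h\star h-h\star\partial_\mu h)
+\tfrac12(v^2+2vh+h\star h)\,(\hat V_\mu\star\hat V^\mu)_{22}.
\ee
The propagators are those of the SM, and $h$ does not mix with the gauge fields.

Let $\omega=\sqrt s/2$. The electron has momentum $k$ along $\hat z$ and the positron has momentum $k'$. The bosons have momenta $p$ and $q$, with $\vec p=-\vec q=\beta\omega\,\vec n$. We write $c$ and $S$ for the cosine and sine of the polar angle of $\vec n$, and $\phi$ for its azimuth. Define
\be
\vec\cE=\omega^2\vec E,\qquad \vec\cB=\omega^2\vec B,\qquad
\delta=\tfrac12p\theta q=\beta\,\vec\cE\cdot\vec n .
\ee
Every diagram contains the same Moyal phase formed from $k$ and $k'$, which we drop. Attaching the conserved current $J^\mu=\bar v(k')\gamma^\mu u(k)$ to the field $V$ of the Higgs representation amounts to the replacements $V_{22}\to yJ$ and $V_{11}+V_{22}\to y'J$, where
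\be
y=-\frac{g_Z^2\,g_{L,R}}{2(s-m_Z^2)},\qquad y'=-\frac{e^2}{s}+2s_W^2\,y .
\ee
Here $g_Z=g/c_W$, and $g_L=s_W^2-\frac12$ and $g_R=s_W^2$ refer to the two electron chiralities.

\paragraph{Higgs production.}
For both $ZH$ and $HH$ the only diagram is $s$-channel $Z$ exchange. Only the term $\hat V=V$ of the map can enter it. To all orders in $\theta$, Eq.~(\ref{LH}) therefore gives
\be\label{MH}
\cM_{ZH}=\cM_{ZH}^{\rm SM}\cos\delta,\qquad \cM_{HH}=iy\,J\cdot(p-q)\sin\delta ,
\ee
in agreement with \cite{Wang,SDK}. Neither amplitude depends on $\vec B$. The factor $\cos\delta$ is the same for all helicities, and the $Z$ decay vertex acquires only a phase. Hence the fully differential $ZH$ rate, including the $Z$ decay, is $\cos^2\delta$ times the SM rate.

The SM angular distribution of $ZH$ is proportional to $\beta^2S^2+8m_Z^2/s$. The cross sections are
\begin{gather}
\sigma_{ZH}^{\rm SM}=\sigma_*\,\beta\Big(\beta^2+\frac{12m_Z^2}{s}\Big),\qquad
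\sigma_{HH}=\frac{\sigma_*\beta^3}{2}\int\frac{d\Omega}{4\pi}\,\frac32S^2\sin^2\delta,\label{sig}\\
\sigma_*=\frac{g_Z^4(g_L^2+g_R^2)}{384\pi s\,(1-m_Z^2/s)^2},\nonumber
\end{gather}
where the factor $1/2$ accounts for identical particles.

\paragraph{$W$ pair amplitudes.}
Let $a$ and $b$ be the conjugated polarization vectors of $W^-(p)$ and $W^+(q)$. For $V=T_1a\,e^{ipx}+T_2b\,e^{iqx}$ with matrices $T_{1,2}$, the bilinear term of (\ref{sw}) is $\frac i4\{T_1,T_2\}\,U\,e^{i(p+q)x}$, where
\be
U_\mu(a,p;b,q)=2(p\theta b)a_\mu+2(q\theta a)b_\mu-(a\theta b)(p-q)_\mu .
\ee
There are three first-order corrections. Neutrino exchange carries the phase $e^{i\delta}$ of the ordering $W^-\star W^+$. The map (\ref{sw}) in the lepton action gives a contact term. The same map in the $v^2$ term of (\ref{LH}) gives a cubic vertex. With $P=p+q$, the sum is
\begin{align}
\cM&=\cM^{\rm SM}+\Big[i\delta\,\cM_\nu+\frac{ig^2}{8}J\cdot U(a,p;b,q)\Big]+\cM_\Phi+O(\theta^2),\label{MW}\\
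\cM_\nu&=-\frac{g^2}{2}\,\frac{\bar v\,\slashed b(\slashed k-\slashed p)\slashed a\,u}{(k-p)^2},\nonumber\\
\cM_\Phi&=\frac{im_W^2}{4}\Big[2y\,J\cdot U(a,p;b,q)+y'\,b\cdot U(a,p;J,-P)+y'\,a\cdot U(b,q;J,-P)\Big].\nonumber
\end{align}
The bracket in (\ref{MW}) is present only for left-handed electrons.

For $a=p$ one has $\cM_\nu=\frac12g^2J\cdot b$ and $J\cdot U=-4\delta\,J\cdot b$, so this bracket vanishes. It vanishes for $b=q$ in the same way. These Ward identities hold for $m_W\ne0$. A longitudinal polarization vector equals $p/m_W+O(m_W/\omega)$, so amplitudes with exactly one longitudinal boson are suppressed by $m_W/\omega$. For two longitudinal bosons the only unsuppressed correction is $\cM_\Phi$. Using
\[
U(p,p;q,q)=2\delta\,(p-q),\qquad U(p,p;J,-P)=4\delta\,J-(p\theta J)\,q ,
\]
the second relation with $p\leftrightarrow q$, and the SM amplitude \cite{HPZH}, we find at high energy
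\be\label{LL}
\cM_{00}=(y'-y)\,J\cdot(p-q)\,(1-i\delta).
\ee
The factor $1-i\delta$ is the Moyal phase of the charged Goldstone vertex, as the equivalence theorem requires. The term proportional to $\theta s^2/m_W^2$ in Eq.~(III.15) of \cite{CH} is absent.

From now on we treat $W$ pairs at leading order in $m_W/p_T$ and write $\cM=\frac12g^2m$. By (\ref{LL}), the sum of $|m_{00}|^2$ over both chiralities has no first-order correction and equals
\be
F_L=rS^2,\qquad r=\frac{1+4s_W^4}{4c_W^4}.
\ee

Transverse pairs are produced only by left-handed electrons. For each event choose axes with $\vec n=(S,0,c)$, so that $\vec J=2\omega\vec\jmath$ with $\vec\jmath=(1,-i,0)$. Let $\vec e_1=(c,0,-S)$, $\vec e_2=\hat y$ and $\vec\epsilon_\sigma=(\vec e_1+i\sigma\vec e_2)/\sqrt2$. We label \emph{both} bosons by their spin along $\vec n$, so that $\vec a=\vec\epsilon_\sigma^{\,*}$ and $\vec b=\vec\epsilon_{\sigma'}^{\,*}$. Since $\vec n\times\vec\epsilon_\sigma^{\,*}=i\sigma\vec\epsilon_\sigma^{\,*}$,
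\be
p\theta b=-\omega(\vec E-i\sigma'\vec B)\cdot\vec b,\qquad
q\theta a=-\omega(\vec E+i\sigma\vec B)\cdot\vec a,\qquad
a\theta b=\vec B\cdot(\vec a\times\vec b).
\ee

For $\sigma'=\sigma$ we have $a=b$ and $a^2=0$. The SM amplitude then comes from neutrino exchange alone and is $2(\hat z\cdot\vec a)(\vec\jmath\cdot\vec a)/(1-c)$. It is real, so the term $i\delta\cM_\nu$ is imaginary. The contact term is $2i(\vec\cE\cdot\vec a)(\vec\jmath\cdot\vec a)$. Thus
\be\label{opp}
\re m_{\sigma\sigma}=\frac{S(\sigma-c)}{1-\eta c}-(1-\sigma c)\,\cE_y,\qquad {\rm Im}\,m_{\sigma\sigma}=O(\theta),
\ee
with $\eta=1$.

For $\sigma'=-\sigma$ the bosons have equal helicities. Neutrino exchange gives $m_\nu=\vec\jmath\cdot\vec n$, which the $s$-channel diagrams cancel in the SM. Here $\vec a\times\vec b=i\sigma\vec n$ and $a^ib^j+b^ia^j=\delta^{ij}-n^in^j$. The contact term is therefore $i\vec\jmath\cdot[\vec\cE+i\sigma\vec\cB-(\vec\cE\cdot\vec n)\vec n]$. Adding $i\delta\,m_\nu$ leaves
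\be\label{same}
m_{\sigma,-\sigma}\equiv\mu_\sigma=i\,\vec\jmath\cdot(\vec\cE+i\sigma\vec\cB).
\ee
This amplitude does not depend on the polar angle, and it contains $\vec E$ and $\vec B$ with equal strength. Its SM counterpart vanishes, so it affects the rates of definite helicity only at second order. It is visible at first order in the decay azimuths.

\paragraph{$W$ pair distribution.}
We do not assume that charges or quark flavors are identified. One boson is chosen at random, called boson 1, and used to define $\vec n$. If it is the $W^+$, Eqs.~(\ref{opp}) and (\ref{same}) hold with $\eta=-1$. Indeed, $U$ is symmetric under exchange of the bosons, and in the derivation of (\ref{same}) both $\delta$ and $m_\nu$ change sign. We average over $\eta$ using
\[
\big\langle(1-\eta c)^{-1}\big\rangle=S^{-2},\qquad \big\langle(1-\eta c)^{-2}\big\rangle=(1+c^2)S^{-4}.
\]

In the narrow-width approximation each decay vertex acquires only an overall phase. Let $\pm\vec l_i$ be the decay axis of boson $i$ in its rest frame. Let $\chi_i$ be its azimuth in the basis $(\vec e_1,\vec e_2)$, and let $u_i=1-(\vec l_i\cdot\vec n)^2$. The decay tensor for an unoriented axis is $\frac32(\delta^{jk}-l^jl^k)$. Its components include
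\be
D_{\pm\pm}\equiv D_T=\tfrac34(2-u),\qquad D_{00}\equiv D_L=\tfrac32u,\qquad D_{+-}=-\tfrac34u\,e^{2i\chi}.
\ee
For unpolarized beams, luminosity $\mathcal L$ and a uniform efficiency $\varepsilon$, the event distribution is
\be
dN=N_W\,(f_0+f_1)\,dc\,\frac{d\phi}{2\pi}\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi},\qquad
N_W=\frac{\varepsilon\mathcal L\,g^4}{512\pi s}.
\ee
Contracting the amplitudes with the two decay tensors gives
\begin{align}
f_0&=F_T\,D_T^{(1)}D_T^{(2)}+F_L\,D_L^{(1)}D_L^{(2)}-\tfrac98(1+c^2)\,u_1u_2\cos(2\chi_1+2\chi_2)+\dots,\label{f0}\\
f_1&=\frac{8c}{S}\,\cE_y\,D_T^{(1)}D_T^{(2)}
-\tfrac32u_1\re(\rho_1e^{2i\chi_1})\,D_T^{(2)}
-\tfrac32u_2\re(\rho_2e^{2i\chi_2})\,D_T^{(1)}+\dots,\label{f1}
\end{align}
where $F_T=2(1+c^2)^2/S^2$ and
\be\label{rho}
\begin{split}
\rho_1&=\Big\langle\sum_\sigma m_{+\sigma}m^*_{-\sigma}\Big\rangle=\frac{(1-c)\mu_-^*-(1+c)\mu_+}{S},\\
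\rho_2&=\Big\langle\sum_\sigma m_{\sigma+}m^*_{\sigma-}\Big\rangle=\frac{(1-c)\mu_+^*-(1+c)\mu_-}{S}.
\end{split}
\ee
The dots stand for terms that are odd under $\chi_1\to\chi_1+\pi$ and, in $f_1$, for terms proportional to $e^{\pm2i(\chi_1+\chi_2)}$. None of them contributes to the averages below.

\section{Test statistics and expected limits}

For a given hypothesis $\theta^{\mu\nu}$ we use statistics of the form $t=\sum_{\rm events}w$. For Poisson-distributed events, $t$ has mean $\int w\,dN$ and variance $\int w^2dN$. In a large sample the expected significance $\mathcal Z$ is given by
\be\label{Z}
\mathcal Z^2=\frac{\big[\int w\,(dN_\theta-dN_{\rm SM})\big]^2}{\int w^2\,dN_{\rm SM}} .
\ee
The median expected 95\% CL$_s$ limit corresponds to $\mathcal Z=1.96$ \cite{Cowan}.

Unless stated otherwise, we take $\sqrt s=1.5$ TeV, $\mathcal L=500$ fb$^{-1}$ and unpolarized beams. As for the 1.2 TeV limit of \cite{source}, detector effects and reducible backgrounds are left out. We take $\vec E$ or $\vec B$ along the laboratory direction $\vec d=(1,1,1)/\sqrt3$ used in \cite{Wang}. The inputs are $g^2=0.426$, $s_W^2=0.231$, $m_Z=91.2$ GeV and $m_H=125$ GeV. They give
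\[
\sigma_*=5.58\ {\rm fb},\qquad N_{ZH}=\mathcal L\sigma^{\rm SM}_{ZH}=2820,\qquad N_W=9760\,\varepsilon,\qquad r=0.513 .
\]

\paragraph{The $ZH$ channel.}
Write $\delta=\kappa x$, with $x=\vec n\cdot\vec d$ and $\kappa=\beta\omega^2/\Lambda_E^2$. Here $\beta=0.989$. The SM distribution is a combination of $1$ and the Legendre polynomial $P_2(c)$. Since $P_2(d_z)=0$, the addition theorem shows that $x$ is uniform on $[-1,1]$. The weight $w=x^2$ gives
\be
\mathcal Z=\sqrt{N_{ZH}/5}\;\kappa^2\Big(1-\frac{5\kappa^2}{21}+\dots\Big).
\ee
The limit is $\kappa=0.290$, or $\Lambda_E=1.4$ TeV. It uses the rate as well as the shape.

No other analysis of these events can do much better. We show this with the standard Hellinger bound on hypothesis tests \cite{LeCam}, treating the Higgs boson as a final-state particle. Let $P_\theta$ and $P_{\rm SM}$ be the probability laws of the whole data set. Summing over the Poisson number of events gives
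\be
A\equiv\int\sqrt{dP_\theta\,dP_{\rm SM}}
=\exp\Big[-\tfrac12N_{ZH}\big\langle(1-|\cos\delta|)^2\big\rangle\Big]
\ge\exp\Big[-\tfrac18N_{ZH}\,\kappa^4\langle x^4\rangle\Big].
\ee
Suppose that a test excludes $\theta$ with probability at most $0.05$ when $\theta$ is true, and with probability at least $1/2$ when the SM is true. Applying the Cauchy-Schwarz inequality to the exclusion region and to its complement gives
\[
A\le\sqrt{0.05\times0.5}+\sqrt{0.95\times0.5}\simeq0.8473 .
\]
Hence $N_{ZH}\kappa^4\langle x^4\rangle\ge1.32$. For an arbitrary direction $\vec d$, the average $\langle x^4\rangle$ is $(9-6d_z^2)/35$ for an $S^2$ distribution and $1/5$ for an isotropic one. It is therefore at most $9/35$. This forces $\kappa>0.206$, that is,
\be\label{ceiling}
\Lambda_E<1.65\ {\rm TeV}.
\ee
The bound covers every orientation and any use of $Z$ decay angles or event times. Detector smearing and $\theta$-independent backgrounds can only increase $A$. The ceiling grows only as $\mathcal L^{1/8}$.

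\paragraph{The $HH$ channel.}
Higgs pairs do better because there is no SM rate at tree level. With $\beta=0.986$, Eq.~(\ref{sig}) gives
\be
N_{HH}=668\Big(1-\frac{\sin2\kappa}{2\kappa}\Big)\simeq445\,\kappa^2 .
\ee
The absence of events excludes $N_{HH}\ge3.0$, which corresponds to $\Lambda_E=2.6$ TeV.

The SM does produce $HH$ at one loop. The cross section is just below 0.01 fb at 1 TeV and falls with energy \cite{LV}, so we allow $N_b=5$ events. For five observed events, the CL$_s$ limit on the total mean is 11.3. Without interference this gives 2.2 TeV. To first order in $\theta$, only the $E_z$ part of the amplitude can interfere after integration over $\phi$. That part accounts for $N_{HH}/5$, so the interference is at most $2\sqrt{N_bN_{HH}/5}$ in magnitude. In the most destructive case the limit is $N_{HH}=13.7$, or 1.8 TeV, which is still above (\ref{ceiling}).

\paragraph{The $W^+W^-$ channel.}
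Equation (\ref{f1}) suggests two weights,
\be
w_1=\cE_y,\qquad w_2=-u_1\re(\rho_1e^{2i\chi_1})-u_2\re(\rho_2e^{2i\chi_2}).
\ee
The first measures the modulation in the production azimuth considered in \cite{CH,OS}. The second correlates each decay plane with the directions of $\vec E$ and $\vec B$.

Brackets now denote averages over $\phi$ and the decay angles at fixed $c$, and $\perp$ means transverse to the beam. The event axes rotate with $\phi$, so that $\langle\cE_y^2\rangle=\cE_\perp^2/2$ and $\mu_\pm\propto e^{i\phi}$. Moreover $|\mu_+|^2+|\mu_-|^2=2R^2$, where $R^2=\cE_\perp^2+\cB_\perp^2$. Equation (\ref{rho}) then gives
\be
Q\equiv\big\langle|\rho_1|^2+|\rho_2|^2\big\rangle=\frac{4(1+c^2)}{S^2}R^2,\qquad
\langle\rho_1\rho_2\rangle=-2R^2 .
\ee
The decay averages are
\[
\langle D_T\rangle=\langle D_L\rangle=1,\qquad \langle u^2\rangle=\tfrac8{15},\qquad
\langle u^2D_T\rangle=\tfrac{16}{35},\qquad \langle u^2D_L\rangle=\tfrac{24}{35}.
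\]
From (\ref{f0}) and (\ref{f1}) we obtain $\langle w_1w_2f_0\rangle=0$ and
\begin{align}
\langle w_1f_1\rangle&=\frac{4c}{S}\,\cE_\perp^2, &
\langle w_1^2f_0\rangle&=\tfrac12(F_T+F_L)\,\cE_\perp^2,\\
\langle w_2f_1\rangle&=\tfrac25\,Q, &
\langle w_2^2f_0\rangle&=\Big(\tfrac8{35}F_T+\tfrac{12}{35}F_L+\tfrac2{25}S^2\Big)Q .
\end{align}
The last term is $-\frac4{25}(1+c^2)\langle\rho_1\rho_2\rangle$. It comes from the SM correlation between the two decay planes.

We take $w=\sum_iw_i\langle w_if_1\rangle/\langle w_i^2f_0\rangle$ for $|c|<0.9$, and $w=0$ otherwise. The two contributions to (\ref{Z}) add, which gives our main formula:
\be\label{main}
\mathcal Z^2=N_W\Big[I_1\,\cE_\perp^2+I_2\,(\cE_\perp^2+\cB_\perp^2)\Big],
\ee
with
\begin{align}
I_1&=\int_{-0.9}^{0.9}\frac{32c^2\,dc}{2(1+c^2)^2+rS^4}=3.55,\\
I_2&=\int_{-0.9}^{0.9}\frac{56(1+c^2)\,dc}{40(1+c^2)^2+(30r+7)S^4}=1.61 .
\end{align}
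Both integrals can be checked by hand with Simpson's rule.\footnote{At $c=0,0.15,\dots,0.9$ the first integrand is 0, 0.279, 1.028, 2.013, 2.947, 3.614, 3.945. The second is 0.898, 0.906, 0.924, 0.934, 0.916, 0.858, 0.769.} With $d_\perp^2=2/3$ the expected limits are
\be\label{lim}
(\Lambda_E,\ \Lambda_B)=(7.25,\ 5.42)\ {\rm TeV}\times
\left[\frac{\varepsilon\mathcal L}{500\ {\rm fb}^{-1}}\;\frac{s}{(1.5\ {\rm TeV})^2}\right]^{1/4}.
\ee

Table \ref{t1} compares the channels, and Table \ref{t2} shows other energies and luminosities. By (\ref{ceiling}), $ZH$ would need more than $10^5$ times the luminosity to match this value of $\Lambda_E$. For a rough comparison with $Z\gamma$, the minimal-model limits of \cite{AOR} can be rescaled to 1.5 TeV with the same $s^{1/4}$ law. They become about 3.5 TeV for $\Lambda_E$ and 0.7 TeV for $\Lambda_B$.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
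\hline
Analysis & $\Lambda_E$ (TeV) & $\Lambda_B$ (TeV)\\ \hline\hline
$ZH$, azimuthal shape \cite{source} & 1.2 & none\\
$ZH$, weight $x^2$ & 1.4 & none\\
$ZH$, any test & $<1.65$ & none\\ \hline
$HH$, tree level & 2.6 & none\\
$HH$, SM loop with least favorable interference & 1.8 & none\\ \hline
$W^+W^-$, weight $w_1$ only & 6.6 & none\\
$W^+W^-$, both weights & 7.2 & 5.4\\
$W^+W^-$, both weights, $\varepsilon=0.3$ & 5.4 & 4.0\\ \hline
\end{tabular}
\caption{Expected 95\% CL lower limits at $\sqrt s=1.5$ TeV with 500 fb$^{-1}$. All rows except the last assume full efficiency.}
\label{t1}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$\sqrt s$ (TeV) & 1 & 1.5 & 1.5 & 1.5 & 3\\
$\mathcal L$ (fb$^{-1}$) & 500 & 100 & 500 & 1000 & 5000\\ \hline\hline
$\Lambda_E$ (TeV) & 5.9 & 4.8 & 7.2 & 8.6 & 18.2\\
$\Lambda_B$ (TeV) & 4.4 & 3.6 & 5.4 & 6.4 & 13.6\\ \hline
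\end{tabular}
\caption{Expected limits from $W$ pairs, Eq.~(\ref{lim}), for $\varepsilon=1$.}
\label{t2}
\end{table}

Both expansion parameters are small at $\sqrt s=1.5$ TeV. At the limits (\ref{lim}) one has $|\vec\cE|\simeq0.01$ or $|\vec\cB|\simeq0.02$. Amplitudes with one longitudinal boson enter our averages only in pairs, because the weights are even under each shift $\chi_i\to\chi_i+\pi$. Mass corrections to $\mathcal Z^2$ are therefore of relative order $m_W^2/p_T^2\lesssim0.06$. The limits depend only on the fourth root of such factors.

The weights are first harmonics in $\phi$. For a $\phi$-symmetric acceptance, their SM mean therefore vanishes to all orders, and normalization errors cannot imitate the signal. We have not calculated branching losses, jet resolution, beam radiation, electroweak corrections or reducible backgrounds. The value $\varepsilon=0.3$ in Table \ref{t1} only illustrates how slowly the limits degrade. Conversely, an electron polarization of $-80\%$ multiplies $N_W$ by 1.8 and lowers $r$, which raises the limits to about 8.4 and 6.3 TeV.

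Finally, $\vec E$ and $\vec B$ should be fixed relative to the stars rather than the laboratory. The weights are then evaluated with the components at the time of each event, and (\ref{main}) holds with $\cE_\perp^2$ and $\cB_\perp^2$ replaced by their time averages. Let $\gamma$ and $\xi$ be the angles that the beam line and $\vec d$ make with the Earth's axis. For data taken uniformly in sidereal time,
\be
\overline{d_\perp^2}=1-\cos^2\gamma\cos^2\xi-\tfrac12\sin^2\gamma\sin^2\xi .
\ee
This is at least $1/2$ for every $\xi$ if $\cos^2\gamma\le1/2$. The condition holds for an east-west beam at any site, and for any horizontal beam at a latitude above $45^\circ$, such as that of CERN. Replacing $2/3$ by $1/2$ gives $\Lambda_E=6.7$ TeV and $\Lambda_B=5.0$ TeV in the worst case. Equation (\ref{main}) has no cross term between $\vec E$ and $\vec B$, so the two cannot cancel. For every direction in the six-dimensional space of $\theta^{\mu\nu}$, the expected limit on $(\vec E^2+\vec B^2)^{-1/4}$ is thus at least 5.0 TeV at $\varepsilon=1$.

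\section{Conclusions}

We have studied the reach of a 1.5 TeV electron-positron collider with 500 fb$^{-1}$ in the mNCSM. The limit of 1.2 TeV from $ZH$ production can be raised to 1.4 TeV, but no analysis of these events can reach 1.65 TeV. Higgs pairs give 2.6 TeV at tree level, and at least 1.8 TeV when the SM loop is included.

The large gain comes from replacing the Higgs final state by $W$ pairs, whose production and decay azimuths respond to $\theta^{\mu\nu}$ at first order. They give 7.2 TeV for time-space noncommutativity, six times the earlier $ZH$ limit. The decay planes also give 5.4 TeV for space-space noncommutativity, and the rotation of the Earth leaves no blind direction. These are statistical projections at leading order, and a detector-level study remains to be done.

\begin{thebibliography}{99}
\bibitem{higgs} ATLAS Collaboration, Phys. Lett. B {\bf 716}, 1 (2012); CMS Collaboration, Phys. Lett. B {\bf 716}, 30 (2012).
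\bibitem{lc} H. Baer et al., arXiv:1306.6352; D. Dannheim et al., arXiv:1208.1402.
\bibitem{SW} N. Seiberg and E. Witten, JHEP {\bf 09}, 032 (1999).
\bibitem{GM} J. Gomis and T. Mehen, Nucl. Phys. B {\bf 591}, 265 (2000).
\bibitem{Calmet} X. Calmet, B. Jur\v co, P. Schupp, J. Wess and M. Wohlgenannt, Eur. Phys. J. C {\bf 23}, 363 (2002).
\bibitem{Melic} B. Meli\'c, K. Passek-Kumeri\v cki, J. Trampeti\'c, P. Schupp and M. Wohlgenannt, arXiv:hep-ph/0502249.
\bibitem{Wang} W. Wang, F. Tian and Z.-M. Sheng, Phys. Rev. D {\bf 84}, 045012 (2011), arXiv:1105.0252.
\bibitem{source} M. Ghasemkhani, R. Goldouzian, H. Khanpour, M. Khatiri Yanehsari and M. Mohammadi Najafabadi, arXiv:1407.3167.
\bibitem{SDK} J. Selvaganapathy, P. K. Das and P. Konar, arXiv:1509.06478.
\bibitem{DPM} P. K. Das, A. Prakash and A. Mitra, Phys. Rev. D {\bf 83}, 056002 (2011).
\bibitem{AOR} A. Alboteanu, T. Ohl and R. R\"uckl, Acta Phys. Polon. B {\bf 38}, 3647 (2007), arXiv:0709.2359.
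\bibitem{HPR} J. L. Hewett, F. J. Petriello and T. G. Rizzo, Phys. Rev. D {\bf 64}, 075012 (2001).
\bibitem{recent} F. Z. Bara, S. Zaiem and Y. Delenda, arXiv:2601.01527; A. Ghezal, Y. Delenda and M. Aouachria, arXiv:2512.10028.
\bibitem{Carroll} S. M. Carroll, J. A. Harvey, V. A. Kosteleck\'y, C. D. Lane and T. Okamoto, Phys. Rev. Lett. {\bf 87}, 141601 (2001).
\bibitem{CH} J. A. Conley and J. L. Hewett, arXiv:0811.4218.
\bibitem{OS} T. Ohl and C. Speckner, Phys. Rev. D {\bf 82}, 116011 (2010), arXiv:1008.4710.
\bibitem{planes} M. J. Duncan, G. L. Kane and W. W. Repko, Phys. Rev. Lett. {\bf 55}, 773 (1985); A. Azatov, J. Elias-Mir\'o, Y. Reyimuaji and E. Venturini, JHEP {\bf 10}, 027 (2017); G. Panico, F. Riva and A. Wulzer, Phys. Lett. B {\bf 776}, 473 (2018).
\bibitem{OO} D. Atwood and A. Soni, Phys. Rev. D {\bf 45}, 2405 (1992); M. Diehl and O. Nachtmann, Z. Phys. C {\bf 62}, 397 (1994).
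\bibitem{KOS} S. Kamefuchi, L. O'Raifeartaigh and A. Salam, Nucl. Phys. {\bf 28}, 529 (1961).
\bibitem{HPZH} K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B {\bf 282}, 253 (1987).
\bibitem{Cowan} G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C {\bf 71}, 1554 (2011); A. L. Read, J. Phys. G {\bf 28}, 2693 (2002).
\bibitem{LeCam} L. Le Cam, {\it Asymptotic Methods in Statistical Decision Theory} (Springer, 1986).
\bibitem{LV} J. J. L\'opez-Villarejo and J. A. M. Vermaseren, Phys. Lett. B {\bf 675}, 356 (2009), arXiv:0812.3750; A. Vasquez, C. Degrande, A. Tonero and R. Rosenfeld, arXiv:1901.05979.
\end{thebibliography}

\end{document}
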